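\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\rtf}{\rho^{\mathrm{TF}}}
\newcommand{\Rm}{R_{\mathrm{min}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Born--Oppenheimer surfaces by the maximum principle]
{A short proof of the Thomas--Fermi law for Born--Oppenheimer surfaces in Kohn--Sham theory}
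\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goto's theorem that the Born--Oppenheimer surfaces of Kohn--Sham LDA theory and of Thomas--Fermi theory differ by $O(R^{-7+\epsilon})$ at small nuclear separation $R$, uniformly in the nuclear charges.
Each nucleus is enclosed in a grounded sphere, and one barrier inside this sphere replaces the usual iteration over length scales.
The charges need not be comparable, and the exchange-correlation term may have any growth exponent below $5/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ nuclei with positive charges $\uZ=(z_1,\dots,z_K)$ be fixed at distinct points $\uR=(R_1,\dots,R_K)$ of $\R^3$, and put
\[
V(x)\coloneqq\sum_{j=1}^K\frac{z_j}{|x-R_j|},\qquad
Z\coloneqq\sum_{j=1}^Kz_j,\qquad
\Rm\coloneqq\min_{i\ne j}|R_i-R_j|.
\]
A density matrix is an operator $0\le\gamma\le1$ on $L^2(\R^3;\mathbb C^2)$ with finite trace and finite kinetic energy $T(\gamma)\coloneqq\tr(-\frac12\Delta\gamma)$.
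Its density is denoted by $\rho_\gamma$.
In the local density approximation (LDA), the Kohn--Sham functional and the energy of the neutral molecule are
\[
\E_V(\gamma)\coloneqq T(\gamma)-\int V\rho_\gamma+\cD(\rho_\gamma)-\int g(\rho_\gamma),\qquad
E_V(Z)\coloneqq\inf_{\tr\gamma=Z}\E_V(\gamma),
\]
where $\cD(f)\coloneqq\frac12\iint f(x)f(y)|x-y|^{-1}dx\,dy$.
We assume that $g\in C^1([0,\infty))$ and that, for some $0<\beta<2/3$,
\begin{equation}\label{eq.g}
g(0)=0,\qquad 0\le g'(m)\le C_g(1+m^\beta)\quad\text{for all }m\ge0 .
\end{equation}
With $\tau(m)\coloneqq\frac3{10}(3\pi^2)^{2/3}m^{5/3}$, the Thomas--Fermi (TF) energy is
\[
E^\TF_V(Z)\coloneqq\inf\Big\{\int\tau(\rho)-\int V\rho+\cD(\rho)\colon\rho\ge0,\ \int\rho\le Z\Big\}.
\]
The Born--Oppenheimer surface compares the molecule with its separated atoms:
\[
D(\uZ,\uR)\coloneqq E_V(Z)-\sum_{j=1}^KE_{z_j/|x|}(z_j)+\sum_{i<j}\frac{z_iz_j}{|R_i-R_j|}.
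\]
The same formula with TF energies defines $D^\TF(\uZ,\uR)$.

Brezis and Lieb~\cite{BL} proved that $\Gamma(\uR)\coloneqq\lim_{l\to\infty}D^\TF(l\uZ,\uR)$ exists, is positive and homogeneous of degree $-7$, and does not depend on $\uZ$.
Solovej~\cite{SolTF} conjectured that $\Gamma$ also describes heavy diatomic molecules in Schr\"odinger theory at small separation.
Samojlow~\cite{Sam} established the analogue for diatomic molecules in reduced Hartree--Fock theory ($g=0$), and Goto~\cite{Goto} extended it to Kohn--Sham LDA models with any number of nuclei.
The difficulty is that the error must be independent of the charges, whereas $E_V(Z)-E_V^\TF(Z)$ itself grows like $Z^2$.

We give a new proof of Goto's theorem, in the following form.

\begin{theorem}\label{thm.main}
Assume \eqref{eq.g}.
There are $\epsilon=\epsilon(\beta)>0$ and $C=C(K,\beta,C_g)$ such that, for all $z_1,\dots,z_K>0$ and all $\uR$ with $\Rm\in(0,4]$,
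\begin{equation}\label{eq.main}
\big|D(\uZ,\uR)-D^\TF(\uZ,\uR)\big|\le C\Rm^{-7+\epsilon}.
\end{equation}
Furthermore,
\begin{equation}\label{eq.limit}
\limsup_{\min_jz_j\to\infty}\big|D(\uZ,\uR)-\Gamma(\uR)\big|\le C\Rm^{-7+\epsilon},
\end{equation}
which is $o(\Rm^{-7})$ as $\Rm\to0$.
\end{theorem}

\begin{remark}
This contains \cite[Thm.~1.1]{Goto}.
The hypotheses made there imply \eqref{eq.g} with $\beta=2/5$.
They also require $\min_jz_j\ge\max\{1,\delta_0\max_jz_j\}$ for a fixed $\delta_0>0$, and a lower bound on $g$ near zero, neither of which is needed here.
That $\beta$ should be allowed to come close to $2/3$ was suggested in \cite[Rem.~1.3]{Goto}.
We make no attempt to optimize $\epsilon$.
\end{remark}

\begin{remark}
The constant in $\tau$ is the one used in \cite{Goto}.
It corresponds to two spin states, which we have made explicit.
For $q$ spin states the proof is the same, with $6\pi^2/q$ in place of $3\pi^2$.
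\end{remark}

The proofs in \cite{Sam,Goto} are built on Solovej's iteration \cite{SolrHF,SolHF}.
They start from the semiclassical asymptotics of the total energy and move outwards through a sequence of exterior TF problems, which are controlled by refined molecular Sommerfeld estimates \cite{Sam,GotorHF}.
Wu~\cite{Wu} has recently carried out such an iteration for non-comparable charges, in the ionization problem of Thomas--Fermi--Dirac--von Weizs\"acker theory.

Our proof uses none of these tools, and no minimizer of $\E_V$.
We surround each nucleus by a sphere of radius $r$ on which the deviation from the TF potential is set to zero.
This gives a \emph{cell problem} in a ball, with one nucleus and no constraint on the particle number.
Its minimizer satisfies an averaged TF equation wherever the mean-field potential is bounded from above.
At a point where the potential touches a barrier, such a bound comes for free, so the maximum principle treats all length scales at once.
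It follows that the charge induced on the sphere is small.
Hence $E_V(Z)-E_V^\TF(Z)$ is, up to a small error, the sum of the cell energies, and these cancel in $D-D^\TF$.

Several ingredients are borrowed.
Comparison arguments for the TF equation go back to \cite{LS,BL}, and were used for bounds uniform in $Z$ in Thomas--Fermi--von Weizs\"acker theory in \cite{BeL,SolTFW}.
Bracketing a Coulomb energy by boundary conditions on the potential is familiar from Coulomb gases \cite{AS}.
Our kinetic energy bounds are the argument of Li and Yau \cite{LY} and the coherent states of \cite{Lieb}.
Testing a monotone approximation of the Laplacian at a touching point is a standard device for viscosity solutions \cite{BS}.
A price per electron in place of a constraint, and a local TF relation between density and field combined with barriers, also occur in the recent work \cite{OAI} on ionization energies of Schr\"odinger atoms, where the barrier is propagated from scale to scale.

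Section~\ref{sec.cell} introduces the cell problem and derives the averaged TF equation.
Section~\ref{sec.screened} contains the barrier argument.
In Section~\ref{sec.proof} we assemble the cells and prove Theorem~\ref{thm.main}.

\section*{Conventions}

After increasing $\beta$ and $C_g$ we may assume $\beta\ge5/9$. We set
\[
\delta\coloneqq2-3\beta\in(0,\tfrac13],\qquad\alpha\coloneqq\delta/15,\qquad\kappa\coloneqq\alpha/6 .
\]
Positive constants $c,C$ depend only on $K,\beta,C_g$.
Atoms are included as the case $K=1$, $\Rm=\infty$.
Throughout,
\[
0<r\le\min\{r_0,\Rm/4\},\qquad t\coloneqq r^{4/3},\qquad\mu\coloneqq r^{-3},
\]
where $r_0=r_0(K,\beta,C_g)$ is sufficiently small.
The constants in the lemmas do not depend on $r_0$.
We write $d(x)\coloneqq\min_j|x-R_j|$ and $A_s\coloneqq\{d>s\}$, and
\[
p(\lambda)\coloneqq\sup_{m\ge0}\big(\lambda m-\tau(m)\big)=\frac{(2\lambda_+)^{5/2}}{15\pi^2},\qquad
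n(\lambda)\coloneqq p'(\lambda)=\frac{(2\lambda_+)^{3/2}}{3\pi^2}.
\]
Thus $\tau'(n(\lambda))=\lambda_+$.

Besides textbook analysis \cite{GT,LL}, we use the Lieb--Thirring inequality $T(\gamma)\ge c\int\rho_\gamma^{5/3}$ \cite{LT} and four classical facts of TF theory; see \cite[Sects.~II, IV, V]{LS} and \cite[Sects.~II, III]{Lieb}.
\begin{enumerate}
\item[(T1)] $E_V^\TF(Z)$ has a unique minimizer $\rtf$, and $\int\rtf=Z$.
The potential $\Phi\coloneqq V-\rtf\star|x|^{-1}$ is positive and smooth off the nuclei, and $\rtf=n(\Phi)$.
\item[(T2)] The potential $\Phi_z$ of an atom of charge $z$ at the origin satisfies $\Phi_z(x)=z^{4/3}\Phi_1(z^{1/3}x)$, and $4\pi|x|^2n(\Phi_1)/\Phi_1\to12$ as $|x|\to\infty$ (Sommerfeld's law).
In particular $\Phi_z$ is comparable to $\min\{z|x|^{-1},|x|^{-4}\}$.
\item[(T3)] $\max_j\Phi_{z_j}(x-R_j)\le\Phi(x)\le\sum_j\Phi_{z_j}(x-R_j)$.
\item[(T4)] The neutral energy $E_V^\TF(Z)$ is differentiable in $z_j$, with derivative $-\int\rtf(x)|x-R_j|^{-1}dx$.
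\end{enumerate}
From (T1)--(T3) and the interior gradient estimate for $\Delta\Phi=4\pi\rtf$ we get
\begin{gather}
\Phi\le Cd^{-4},\qquad\rtf\le Cd^{-6},\qquad|\nabla\rtf|\le Cd^{-7},\label{eq.TFbounds}\\
-E_V^\TF(Z)=\int p(\Phi)+\cD(\rtf)\le CZ^{7/3}.\label{eq.TFenergy}
\end{gather}

Fix a radial non-increasing $\chi\in C_c^\infty(B(0,1))$ with $\int\chi^2=1$, and let $\chi_{s,y}(x)\coloneqq s^{-3/2}\chi((x-y)/s)$.
We use the two averages
\[
\av f_s(y)\coloneqq\int\chi_{s,y}^2f,\qquad
[f]_\ell(y)\coloneqq\frac2{\ell^2}\int_0^\ell\av f_s(y)\,s\,ds .
\]
Let $P_m\coloneqq\one(-\frac12\Delta\le\tau'(m))$ be the free Fermi sea of density $m$.
The operator $\chi_{s,y}P_m\chi_{s,y}$ has density $m\chi_{s,y}^2$.
With $c_\chi\coloneqq\frac12\int|\nabla\chi|^2$ we have, for any density matrix $\gamma$,
\begin{equation}\label{eq.kin}
T(\chi_{s,y}P_m\chi_{s,y})=\tau(m)+c_\chi s^{-2}m,\qquad
T(\chi_{s,y}\gamma\chi_{s,y})\ge\tau\big(\av{\rho_\gamma}_s(y)\big).
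\end{equation}
The identity is a direct computation.
The inequality is the bathtub principle: the momentum density of $\chi_{s,y}\gamma\chi_{s,y}$ is at most $2(2\pi)^{-3}$, and its integral is $\av{\rho_\gamma}_s(y)$.

\section{Properties of the cell ground state}\label{sec.cell}

In this section and the next we fix one nucleus, call its charge $z$, and take its position as the origin.
Let $B\coloneqq B(0,r)$ and $B'\coloneqq B(0,r+t)$, so that $d(x)=|x|$ in $B'$.
Let $G_Bf\in H_0^1(B)$ be the solution of $-\Delta G_Bf=4\pi f$ in $B$, extended by zero, and put
\[
\cD_B(f)\coloneqq\frac12\int_Bf\,G_Bf=\frac1{8\pi}\int|\nabla G_Bf|^2 .
\]
If $f\ge0$, then $0\le G_Bf\le(f\one_B)\star|x|^{-1}$.
Define
\[
\tilde g(x,m)\coloneqq
\begin{cases}
g(m)-\mu m,&x\in B,\\
2C_gm^{1+\beta},&x\notin B.
\end{cases}
\]
These two changes to $g$ will absorb the localization errors in Section~\ref{sec.proof}.
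The cell functional is
\begin{align*}
\F_\Phi(\gamma)\coloneqq{}&T(\gamma)-\int\big(\Phi\rho_\gamma+\tilde g(x,\rho_\gamma)\big)+\cD_B(\rho_\gamma-\rtf)\\
&+\int_B\big(p(\Phi)-\mu\rtf\big).
\end{align*}
The cell energy $e(\Phi)$ is its infimum over density matrices on $B'$ with Dirichlet boundary condition and arbitrary trace.

\begin{proposition}\label{prop.cell}
The cell problem has a minimizer $\gamma$.
Its density $\rho$, extended by zero, is continuous on $\R^3$.
With $I\coloneqq\int_{B'}(1+\Phi^{5/2})$,
\begin{equation}\label{eq.apriori}
e(\Phi)\ge-CI-\mu Z,\qquad\int\rho^{5/3}\le CI+C\cD_B(\rtf).
\end{equation}
Define, on $B'$,
\[
u\coloneqq G_B(\rtf-\rho),\qquad\phi\coloneqq\Phi+u,\qquad W\coloneqq\phi+\partial_m\tilde g(x,\rho).
\]
Then
\begin{equation}\label{eq.sub}
\Delta\rho\ge-4W\rho\quad\text{as distributions on }\R^3 .
\end{equation}
If $m=0$, or if $m>0$ and $B(y,s)\subset B'$, then the averages at $y$ satisfy
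\begin{equation}\label{eq.local}
\tau(\av\rho_s)-\av{W\rho}_s\le\tau(m)-m\av W_s+Cs^{-2}\Big(m+\sup_{B(y,s)}\rho\Big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\tilde g\le C(m+m^{1+\beta})$ and $\beta<2/3$, the inequalities of Lieb--Thirring and Young give
\[
T(\gamma)-\int\big(\Phi\rho_\gamma+\tilde g(x,\rho_\gamma)\big)\ge\tfrac12T(\gamma)-CI .
\]
So a minimizing sequence has bounded kinetic energy, and its densities are bounded in $L^3$ by Sobolev's inequality.
As $B'$ is bounded, a subsequence converges in trace norm, and then its densities converge in $L^{5/3}$.
The term $T$ is lower semicontinuous and the other terms are continuous on $L^{5/3}(B')$.
Hence a minimizer exists.
The last display and $\F_\Phi(\gamma)\le\F_\Phi(0)$ give \eqref{eq.apriori}.

Since $W\in L^2(B')$, the Dirichlet operator $H\coloneqq-\frac12\Delta-W$ has compact resolvent and domain $H^2\cap H_0^1$.
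Differentiating $\F_\Phi$ along segments shows that $\tr(H\gamma)\le\tr(H\gamma')$ for every admissible $\gamma'$.
Therefore $\rho=\sum_i\lambda_i|\psi_i|^2$ is a finite sum with $\lambda_i\ge0$, $H\psi_i=E_i\psi_i$ and $E_i\le0$.
In particular $\rho$ is continuous.
Test the eigenvalue equations with $\zeta\psi_i$, where $0\le\zeta\in C_c^\infty(\R^3)$.
This gives $\frac14\int\nabla\zeta\cdot\nabla\rho\le\int\zeta W\rho$, which is \eqref{eq.sub}.

Finally, let $\xi$ be a positive multiple of $\chi_{s,y}$ with $\xi^2\le1/2$, and let $\eta\coloneqq(1-\xi^2)^{1/2}$.
Then $|\nabla\eta|\le|\nabla\xi|$, and $\gamma'\coloneqq\eta\gamma\eta+\xi P_m\xi$ is admissible.
By the IMS formula, $\tr(H\gamma)\le\tr(H\gamma')$ implies
\[
\tr(H\xi\gamma\xi)\le\tr(H\xi P_m\xi)+\int|\nabla\xi|^2\rho .
\]
This is homogeneous in $\xi$, so it holds for $\xi=\chi_{s,y}$.
Now \eqref{eq.kin} gives \eqref{eq.local}.
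\end{proof}

By elliptic regularity, $u$ is continuous on $\R^3$ and belongs to $C^1(\overline B\setminus\{0\})$.
In $B\setminus\{0\}$ we have $\Delta\phi=4\pi\rho$, and $\phi\to+\infty$ at the origin.
The next two lemmas require only an upper bound on $\phi$.

\begin{lemma}[Density bound]\label{lem.density}
If $0<L\le1$ and $\phi\le L^{-4}$ in $B(x,L)\cap B'$, then $\rho\le CL^{-6}$ in $B(x,L/2)$.
\end{lemma}

\begin{proof}
We use the familiar weighted maximum argument.
Let $y$ maximize $(L-|y-x|)^6\rho(y)$ over $\overline{B(x,L)}$; we may assume that the maximum is positive.
Put $N\coloneqq\rho(y)$ and $l\coloneqq(L-|y-x|)/2$.
It suffices to show $N\le Cl^{-6}$.

In $B(y,l)$ we have $\rho\le64N$.
Hence $W\le\Lambda\coloneqq C(l^{-4}+N^\beta)$ in $B(y,l)\cap B'$, where $C\ge1$.
By \eqref{eq.sub}, the function $\rho+43\Lambda N|\cdot-y|^2$ is subharmonic in $B(y,l)$.
For $s\coloneqq(100\Lambda)^{-1/2}\le l$ this gives $\av\rho_s(y)\ge N/2$.
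Then \eqref{eq.local} with $m=0$ yields $\tau(N/2)\le C\Lambda N$, that is, $N^{2/3}\le C(l^{-4}+N^\beta)$.
The claim follows because $\beta<2/3$ and $l\le1$.
\end{proof}

\begin{lemma}[Averaged TF equation]\label{lem.TF}
If $B(x,L)\subset B$ and $\phi\le L^{-4}$ in $B(x,L)$, then with $\ell\coloneqq L^{5/3}$,
\[
\big|[\rho]_\ell(x)-n(\phi(x))\big|\le CL^{-6+\delta}.
\]
\end{lemma}

\begin{proof}
Note that $L\le r\le r_0$ and $0\notin B(x,L)$.
Put $\lambda\coloneqq\phi(x)_+$ and $m\coloneqq n(\phi(x))\le CL^{-6}$.
By Lemma~\ref{lem.density}, $\rho\le CL^{-6}$ in $B(x,L/2)$.
So $v\coloneqq(\rho\one_{B(x,L/2)})\star|\cdot|^{-1}$ satisfies $0\le v\le CL^{-4}$ and $|\nabla v|\le CL^{-5}$.
The function $h\coloneqq\phi+v$ is harmonic in $B(x,L/2)$, and $h\le C_1L^{-4}$ there.
Harnack's inequality for $C_1L^{-4}-h$ gives
\[
h\le(1-\vartheta)h(x)+\vartheta C_1L^{-4}\quad\text{in }B(x,\ell),\qquad\vartheta\coloneqq C\ell/L\le1 .
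\]
Subtracting $v$, we find $\phi\le\lambda+C\ell L^{-5}$ in $B(x,\ell)$.
In this ball each of $\ell L^{-5}$, $g'(\rho)$ and $\mu$ is at most $CL^{-4+2\delta}$, because $6\beta=4-2\delta$ and $\delta\le1/3$.
Moreover $\av\phi_s(x)\ge\phi(x)$ for $s\le\ell$ by subharmonicity, and $m\phi(x)=m\lambda$.
Thus the averages at $x$ satisfy, for $s\le\ell$,
\[
\av{W\rho}_s\le\lambda\av\rho_s+CL^{-10+2\delta},\qquad
m\av W_s\ge\lambda m-CL^{-10+2\delta}.
\]
Since $\lambda=\tau'(m)$, inequality \eqref{eq.local} becomes
\[
\tau(\av\rho_s)-\tau(m)-\tau'(m)\big(\av\rho_s-m\big)\le C\big(L^{-10+2\delta}+L^{-6}s^{-2}\big).
\]
On $(0,CL^{-6}]$ we have $\tau''\ge cL^2$. Hence
\[
|\av\rho_s-m|\le C\big(L^{-6+\delta}+L^{-4}s^{-1}\big).
\]
Integrate against $2\ell^{-2}s\,ds$ and use $L^{-4}\ell^{-1}=L^{-6+1/3}$.
\end{proof}

\section{Screened potential estimates}\label{sec.screened}

We now show that the screened potential $\phi$ is close to $\Phi$ throughout the cell.

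\begin{lemma}[Screened potential estimate]\label{lem.screened}
We have
\[
|u|\le|x|^{-4+\alpha}\ \text{ in }B,\qquad
\rho\le C|x|^{-6}\ \text{ in }B',\qquad
|\nabla u|\le Cr^{-5+3\kappa}\ \text{ on }\partial B,
\]
where the gradient is taken from inside $B$.
\end{lemma}

Two elementary forms of the maximum principle will be used.

\begin{lemma}\label{lem.max}
\textup{(i)} Let $v$ be $C^1$ with bounded Laplacian near $\overline{B(x,\ell)}$.
If $v\le v(x)$ in this ball, then $[\Delta v]_\ell(x)\le0$.

\textup{(ii)} Let $M,N\ge0$ and $0<h\le r/2$.
Let $v$ be continuous on the shell $r-h\le|x|\le r$, with $v\le M$ and $\Delta v\ge-N$ inside it and $v=0$ on $\partial B$.
Then $v(x)\le(M/h+Nh)(r-|x|)$ in the shell.
\end{lemma}

\begin{proof}
(i) Let $\omega\coloneqq\chi^2$, so that $-\nabla\omega(y)=|\nabla\omega(y)|\,y/|y|$.
Integration by parts gives
\[
s\av{\Delta v}_s(x)=\int\frac{|\nabla\omega(y)|}{|y|}\,\frac{\partial}{\partial s}v(x+sy)\,dy .
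\]
Integrate over $0<s<\ell$ and use $v(x+\ell y)\le v(x)$.

(ii) With $y\coloneqq r-|x|$, the function $My/h+Ny(2h-y)/2$ has Laplacian at most $-N$ in the shell.
It dominates $v$ on both boundary spheres, and therefore inside.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.screened}]
Write $k(\lambda)\coloneqq4\pi n(\lambda)$.

\textbf{(Step 1)}: \emph{The barrier.}
The ratio $k(\lambda)/\lambda$ increases with $\lambda>0$.
By (T2) and (T3) there is therefore a constant $b$ such that
\begin{equation}\label{eq.somm}
k(\Phi)/\Phi\ge(12-\alpha)|x|^{-2}\quad\text{for }|x|\ge bz^{-1/3}.
\end{equation}
Set
\[
a\coloneqq\min\{r,bz^{-1/3}\},\qquad
w(x)\coloneqq\min\big\{|x|^{-4+\alpha},\ a^{-7/2+\alpha}|x|^{-1/2}\big\}.
\]
Given $x_0\in B\setminus\{0\}$, let $w_*$ be the first of these two powers if $|x_0|>a$, and the second otherwise.
Then $w_*\ge w$, with equality at $x_0$.
We claim that, for both signs,
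\begin{equation}\label{eq.barrier}
\pm\big(k(\Phi\pm w)-k(\Phi)\big)-\Delta w_*\ge\alpha|x_0|^{-2}w\quad\text{at }x_0 .
\end{equation}
If $|x_0|\le a$, this holds because $k$ is non-decreasing and $-\Delta w_*=\frac14|x|^{-2}w_*$.
If $|x_0|>a$, then $a=bz^{-1/3}$, so \eqref{eq.somm} applies.
In particular $\Phi\ge c|x_0|^{-4}\ge w$ at $x_0$, since $r_0$ is small.
Thus the first term in \eqref{eq.barrier} is at least $wk(\Phi)/\Phi\ge(12-\alpha)|x_0|^{-2}w$.
As $\Delta w_*=(12-7\alpha+\alpha^2)|x|^{-2}w_*$, the claim follows.

\textbf{(Step 2)}: \emph{Rough bounds.}
If $0\le f\le C|x|^{-6}$ and $\int f^{5/3}\le Ca^{-7}$, then H\"older's inequality on balls of radius $a$ gives
\begin{equation}\label{eq.holder}
\int f\le Ca^{-3},\qquad f\star|x|^{-1}\le Ca^{1/5}\|f\|_{5/3}+a^{-1}\int f\le Ca^{-4}.
\end{equation}
In $B'$ we have $\Phi\le\Phi_z+Cr^{-4}$ by (T3), so $I\le C(z^{7/3}+r^{-7})\le Ca^{-7}$.
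Hence \eqref{eq.holder} applies to $\rtf\one_B$.
It follows that $\cD_B(\rtf)\le Ca^{-7}$, and then $\int\rho^{5/3}\le Ca^{-7}$ by \eqref{eq.apriori}.
Since $u\le G_B\rtf$ and $\Delta u\ge-4\pi\rtf$, the function $v=u$ satisfies
\begin{equation}\label{eq.rough}
v\le Ca^{-4},\qquad\Delta v\ge-C|x|^{-6}\quad\text{in }B\setminus\{0\}.
\end{equation}

Once $u\le w$ is known, we have $\phi\le C|x|^{-4}$ in $B'$.
Lemma~\ref{lem.density} with $L=c|x|$ then gives $\rho\le C|x|^{-6}$ in $B'$.
So \eqref{eq.holder} applies to $\rho$, and $v=-u$ satisfies \eqref{eq.rough} as well.
Accordingly, we carry out the next step first for $v=u$ and then for $v=-u$.

\textbf{(Step 3)}: \emph{Proof that $v=\pm u\le w$.}
Suppose not.
Then $v-w$ attains a maximum $M>0$ at a point $x_0$ with $0<s\coloneqq|x_0|<r$.
We first check that
\begin{equation}\label{eq.location}
w(x_0)\ge cs^{-4+8\alpha},\qquad r-s\ge cs^{1+\alpha}.
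\end{equation}
The first bound is clear if $s\ge a$.
If $s<a$, then $w(x_0)\le v(x_0)\le Ca^{-4}$ gives $s/a\ge ca^{2\alpha}\ge cs^{2\alpha}$, and we insert this in $w(x_0)=s^{-4+\alpha}(s/a)^{7/2-\alpha}$.
The second bound is clear if $s\le r/2$.
If $s>r/2$, then $w(x_0)\ge cr^{-4+\alpha}$ because $a\le r$.
Since $v\le M+w$, Lemma~\ref{lem.max}(ii) with $h=r/2$ gives
\[
M+cr^{-4+\alpha}\le v(x_0)\le C(M+r^{-4})\frac{r-s}r ,
\]
and so $r-s\ge cr^{1+\alpha}$. This proves \eqref{eq.location}.

With a small constant $c_1$, let
\[
L\coloneqq c_1\min\{s^{1+\alpha},M^{-1/4}\}\ \text{ if }v=u,\qquad
L\coloneqq c_1s^{1+\alpha}\ \text{ if }v=-u .
\]
Then $L\le s/2$ and $B(x_0,L)\subset B$.
Moreover $\phi\le L^{-4}$ in this ball, because $\phi\le\Phi+w+M$ in the first case and $\phi\le\Phi+w$ in the second.
So Lemma~\ref{lem.TF} applies at $x_0$, with $\ell=L^{5/3}$.
On $B(x_0,\ell)$, the functions $\rtf$ and $\Delta w_*$ vary by at most $C\ell s^{-7}\le CL^{-6+\delta}$; see \eqref{eq.TFbounds}.
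The function $v-w_*$ is maximal at $x_0$, and $\Delta u=4\pi(\rho-\rtf)$.
Lemma~\ref{lem.max}(i) therefore yields
\[
\pm\big(k(\phi)-k(\Phi)\big)-\Delta w_*\le CL^{-6+\delta}\quad\text{at }x_0 .
\]
At this point $\phi=\Phi\pm(w+M)$.
We have $k(\Phi+w+M)\ge k(\Phi+w)+k(M)$ and $k(\Phi-w-M)\le k(\Phi-w)$.
Using \eqref{eq.barrier}, \eqref{eq.location} and $\delta=15\alpha$, we obtain
\begin{align*}
cs^{-6+8\alpha}+cM^{3/2}&\le Cs^{-6+9\alpha}+CM^{3/2-\delta/4}&&\text{if }v=u,\\
cs^{-6+8\alpha}&\le Cs^{-6+9\alpha}&&\text{if }v=-u.
\end{align*}
Since $CM^{3/2-\delta/4}-cM^{3/2}$ is bounded above and $s<r_0$, both inequalities are false when $r_0$ is small.

We have proved $|u|\le w$ and $\rho\le C|x|^{-6}$.
Finally, apply Lemma~\ref{lem.max}(ii) to $\pm u$ with $h=r^{1+\alpha/2}$, $M=Cr^{-4+\alpha}$ and $N=Cr^{-6}$.
This gives $|\nabla u|\le Cr^{-5+\alpha/2}$ on $\partial B$, and $\alpha/2=3\kappa$.
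\end{proof}

Let $\nu$ be the measure on $\partial B$ whose surface density is $(4\pi)^{-1}$ times the outward normal derivative of $u$.
Seen from outside, the charge $(\rho-\rtf)\one_B$ acts like $\nu$.
More precisely, Green's formula gives
\begin{equation}\label{eq.green}
\frac{\Delta u}{4\pi}=(\rho-\rtf)\one_B-\nu\ \text{ on }\R^3,\qquad
\int_Bh\,(\rho-\rtf)=\int h\,d\nu
\end{equation}
for every $h\in C^1(\overline B)$ that is harmonic in $B$.
By Lemma~\ref{lem.screened},
\begin{equation}\label{eq.nu}
|\nu|(\partial B)\le Cr^{-3+3\kappa},\qquad\cD(\nu)\le Cr^{-7+6\kappa}.
\end{equation}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

An index $j\in\{1,\dots,K\}$ now marks the objects belonging to the cell around $R_j$.

\begin{lemma}[Additivity]\label{lem.add}
For every $K\ge1$,
\[
\Big|E_V(Z)-E_V^\TF(Z)-\sum_{j=1}^Ke_j(\Phi)\Big|\le Cr^{-7+\kappa}.
\]
\end{lemma}

\begin{proof}
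Let $\gamma$ be any density matrix on $\R^3$, with density $\rho$, and put $\sigma\coloneqq\rho-\rtf$.
By \eqref{eq.TFenergy},
\begin{equation}\label{eq.relative}
\E_V(\gamma)-E_V^\TF(Z)=T(\gamma)+\int\big(p(\Phi)-\Phi\rho-g(\rho)\big)+\cD(\sigma).
\end{equation}
The function $U\coloneqq\sigma\star|x|^{-1}-\sum_jG_{B_j}\sigma$ is harmonic in each $B_j$.
So $\nabla U$ is orthogonal in $L^2$ to each $\nabla G_{B_j}\sigma$, and
\begin{equation}\label{eq.pyth}
\cD(\sigma)=\sum_{j=1}^K\cD_{B_j}(\sigma)+\frac1{8\pi}\int|\nabla U|^2 .
\end{equation}
Since $\Phi$ is subharmonic off the nuclei,
\begin{equation}\label{eq.mean}
\int\Phi f\le\int\Phi\av f_t\quad\text{if $f\ge0$ vanishes outside }A_r .
\end{equation}
Put $\theta\coloneqq r^\kappa$, and note that $t/r=r^{1/3}\le\theta$ and $t^{-2}=r^{1/3}\mu$.

\underline{\textit{Lower bound}}.
Let $\tr\gamma=Z$, so that we may add $\mu\int\sigma=0$ to \eqref{eq.relative}.
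Choose Lipschitz functions with $\sum_{j=0}^K\eta_j^2=1$ and $|\nabla\eta_j|\le C/t$, such that $\eta_j=1$ in $B_j$ and $\eta_j=0$ outside $B_j'$ for $j\ge1$.
Let $\gamma_j\coloneqq\eta_j\gamma\eta_j$ and $\rho_j\coloneqq\eta_j^2\rho$.
At each point at most two of the $\rho_j$ are non-zero, so
\[
g(\rho)\le C_g\rho+2C_g\sum_{j=0}^K\rho_j^{1+\beta}.
\]
We use this in $A_r$.
Its linear term and the IMS error together cost at most $Ct^{-2}\int_{A_r}\rho\le\frac\mu2\int_{A_r}\rho$.
With \eqref{eq.pyth} we get
\begin{align*}
\E_V(\gamma)-E_V^\TF(Z)&\ge\sum_{j=1}^K\F_{\Phi,j}(\gamma_j)+\int_{A_r}\big(p(\Phi)-\mu\rtf\big)+X,\\
X&\coloneqq T(\gamma_0)+\int\Big(\frac\mu2\rho_0-\Phi\rho_0-2C_g\rho_0^{1+\beta}\Big).
\end{align*}
By the inequalities of Young and Lieb--Thirring,
\[
2C_g\int\rho_0^{1+\beta}\le\theta T(\gamma_0)+C\theta^{-3\beta/\delta}\int\rho_0,
\]
where $\theta^{-3\beta/\delta}\le r^{-1}$.
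Integrating the inequality in \eqref{eq.kin} over $y$ gives
\[
T(\gamma_0)+c_\chi t^{-2}\int\rho_0\ge\int\tau(\av{\rho_0}_t).
\]
The term $\frac\mu2\int\rho_0$ absorbs both multiples of $\int\rho_0$.
Since $\av{\rho_0}_t$ vanishes outside $A_{r-t}$, \eqref{eq.mean} yields
\[
X\ge\int\Big((1-\theta)\tau(\av{\rho_0}_t)-\Phi\av{\rho_0}_t\Big)\ge-(1-\theta)^{-3/2}\int_{A_{r-t}}p(\Phi).
\]
By \eqref{eq.TFbounds} we conclude that
\[
\E_V(\gamma)-E_V^\TF(Z)\ge\sum_{j=1}^Ke_j(\Phi)-C\big(\theta r^{-7}+tr^{-8}+\mu r^{-3}\big),
\]
which is the lower bound.

\underline{\textit{Upper bound}}.
We have $E_V(Z)\le\E_V(\gamma)$ whenever $\tr\gamma\le Z$.
Indeed, one may approximate $\gamma$ by a compactly supported density matrix and add the missing trace in a disjoint region, spread so thinly that its kinetic and Coulomb energies are arbitrarily small.
Its other contributions are non-positive.

Suppose first that $\max_jz_j<r^{-3+\kappa}$.
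By $E_V(Z)\le0$, \eqref{eq.TFenergy} and \eqref{eq.apriori},
\[
E_V(Z)-E_V^\TF(Z)-\sum_je_j(\Phi)\le C(1+Z^{7/3}+\mu Z)\le Cr^{-7+\kappa}.
\]
So we may assume $z_i\ge r^{-3+\kappa}$ for some $i$.
By (T2) and (T3), $\Phi\ge cr^{-4+\kappa}$ on the shell $\frac32r<|x-R_i|<2r$.
This shell lies in $A_{r+2t}$, and therefore
\begin{equation}\label{eq.mass}
\int_{A_{r+2t}}\rtf\ge cr^{-3+3\kappa/2}.
\end{equation}

Now let $\gamma_1,\dots,\gamma_K$ be the cell minimizers, with densities $\rho_j$, and set
\[
f\coloneqq(1-\theta)\rtf\one_{A_{r+2t}},\qquad
\gamma_0\coloneqq\int\chi_{t,y}P_{f(y)}\chi_{t,y}\,dy,\qquad
\gamma\coloneqq\sum_{j=0}^K\gamma_j .
\]
Then $0\le\gamma_0\le\one_{A_{r+t}}$, so $\gamma$ is a density matrix.
The density of $\gamma_0$ is $\av f_t$, and thus
\begin{equation}\label{eq.outer}
\sigma\one_{A_r}=\big(\av f_t-f\big)-\theta\rtf\one_{A_{r+2t}}+\xi,
\end{equation}
where $\xi\coloneqq(\sum_{j\ge1}\rho_j-\rtf)\one_{A_r\setminus A_{r+2t}}$.
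By Lemma~\ref{lem.screened}, $|\xi|\le Cr^{-6}$, and the support of $\xi$ has volume at most $Cr^2t$.
From \eqref{eq.green} with $h=1$, \eqref{eq.nu} and \eqref{eq.mass},
\[
\tr\gamma-Z=\int\sigma\le Cr^{-3+3\kappa}+Ctr^{-4}-cr^{-3+5\kappa/2}\le0 .
\]
Hence $\gamma$ is a valid trial state.
By \eqref{eq.green}, $U$ is the Coulomb potential of $\sigma\one_{A_r}+\sum_j\nu_j$.
So \eqref{eq.relative}, \eqref{eq.pyth} and $g\ge0$ give
\[
E_V(Z)-E_V^\TF(Z)\le\sum_{j=1}^Ke_j(\Phi)+X_1+X_2+X_3,
\]
where
\begin{align*}
X_1&\coloneqq\sum_{j=1}^K\Big(2C_g\int_{B_j'\setminus B_j}\rho_j^{1+\beta}-\mu\int_{B_j}\sigma\Big),\\
X_2&\coloneqq T(\gamma_0)-\int\Phi\av f_t+\int_{A_r}p(\Phi),\qquad
X_3\coloneqq\cD\Big(\sigma\one_{A_r}+\sum_{j=1}^K\nu_j\Big).
\end{align*}
By Lemma~\ref{lem.screened} and \eqref{eq.nu}, $X_1\le C(tr^{-8}+\mu r^{-3})$.
Convexity of $\tau$ gives $\tau(f)-\Phi f\le-(1-\theta)p(\Phi)$ in $A_{r+2t}$.
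Together with \eqref{eq.kin} and \eqref{eq.mean}, this shows
\[
X_2\le C\big(t^{-2}r^{-3}+\theta r^{-7}+tr^{-8}\big).
\]
Since $\cD^{1/2}$ is a norm, $X_3$ may be estimated term by term.
The $\nu_j$ are covered by \eqref{eq.nu}.
The map $f\mapsto\av f_t-f$ is a Fourier multiplier of modulus at most $t|k|$, so
\[
\cD(\av f_t-f)\le Ct^2\|f\|_2^2\le Ct^2r^{-9}.
\]
By the Hardy--Littlewood--Sobolev inequality $\cD(\cdot)\le C\|\cdot\|_{6/5}^2$, the other two terms of \eqref{eq.outer} contribute at most $C\theta^2r^{-7}$ and $C(t/r)^{5/3}r^{-7}$.
All these errors are bounded by $Cr^{-7+\kappa}$.
\end{proof}

It remains to see that a cell hardly notices the other nuclei.

\begin{lemma}\label{lem.atom}
Let one nucleus of the molecule have charge $z$ and lie at the origin.
Then its cell energy $e(\Phi)$ and the cell energy $e(\Phi_z)$ of the isolated atom satisfy
\[
|e(\Phi)-e(\Phi_z)|\le C\big(r\Rm^{-8}+r^{-7+\kappa}\big).
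\]
\end{lemma}

\begin{proof}
Let $(\Psi_0,\Psi_1)$ be the pair $\Phi,\Phi_z$ in either order.
Put $v\coloneqq\Psi_1-\Psi_0$ and $\zeta\coloneqq n(\Psi_1)-n(\Psi_0)$.
By (T2) and (T3), in $B'$ we have
\[
|v|\le M\coloneqq C\Rm^{-4},\qquad|\zeta|\le CM|x|^{-2}.
\]
The nuclear singularities cancel in $v$, so $\Delta v=4\pi\zeta$ in all of $B$.
Hence $h\coloneqq v+G_B\zeta$ is harmonic in $B$ and equals $v$ on $\partial B$.
Let $\gamma$, $\rho$ and $\nu$ belong to the cell problem for $\Psi_0$.
Expanding $\cD_B$, we find
\begin{align*}
e(\Psi_1)-e(\Psi_0)&\le\F_{\Psi_1}(\gamma)-\F_{\Psi_0}(\gamma)\\
&=\int_B\big(p(\Psi_1)-p(\Psi_0)-n(\Psi_0)v\big)+\cD_B(\zeta)\\
&\quad-\int_Bh\,\big(\rho-n(\Psi_0)\big)-\int_{B'\setminus B}v\rho-\mu\int_B\zeta .
\end{align*}
By convexity of $p$, the first term is at most $\int_Bv\zeta\le CM^2r$.
The second is at most $C\|\zeta\|_{L^{6/5}(B)}^2\le CM^2r$.
By \eqref{eq.green}, the third equals $-\int v\,d\nu$.
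So \eqref{eq.nu} and Lemma~\ref{lem.screened} bound the last three terms by $CM(r^{-3+3\kappa}+tr^{-4}+\mu r)$.
This is at most $Cr^{-7+\kappa}$, because $M\le Cr^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Apply Lemma~\ref{lem.add}, with the same $r$, to the molecule and to each of its atoms.
The nuclear repulsion cancels in $D-D^\TF$, and Lemma~\ref{lem.atom} gives
\[
\big|D(\uZ,\uR)-D^\TF(\uZ,\uR)\big|\le C\big(r^{-7+\kappa}+r\Rm^{-8}\big).
\]
For $\Rm\le4$ we may take $r\coloneqq r_0(\Rm/4)^{8/(8-\kappa)}$.
This proves \eqref{eq.main} with $\epsilon=\kappa/(8-\kappa)$.

By (T4) and (T3),
\[
\frac{\partial D^\TF}{\partial z_j}=\lim_{x\to R_j}\big(\Phi(x)-\Phi_{z_j}(x-R_j)\big)\ge0 .
\]
Hence $D^\TF(\uZ,\uR)$ lies between the values obtained by setting all charges equal to $\min_jz_j$ and to $\max_jz_j$.
By the theorem of Brezis and Lieb quoted in the introduction, both values tend to $\Gamma(\uR)$ as $\min_jz_j\to\infty$.
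Thus \eqref{eq.limit} follows from \eqref{eq.main}.
\end{proof}

\end{document}
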